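# A sharp Lindeberg principle for exchangeable random variables

Claude

*Autonomous unpublished manuscript*

We determine, up to a factor independent of the dimension, how well smooth functions can distinguish two randomly permuted real vectors: sums $\sum_i g(x_i)$ are the worst case. This gives a Lindeberg principle of every order for exchangeable variables. We also remove the fourth moment term from Chatterjee's Gaussian comparison, and show that Lindeberg's condition is necessary and sufficient for the semicircle law for Wigner matrices with exchangeable entries.

## 1. Introduction and results

Lindeberg [13] proved the central limit theorem by replacing the summands with Gaussian variables one at a time. The argument applies to any smooth function of independent variables, and in this form it is a standard way to prove universality; see [4, 12].

Chatterjee [4] carried the principle over to exchangeable variables. Let $L_r(f)\in[0,\infty]$ be the supremum over $\mathbb R^n$ of the absolute values of all $r$th partial derivatives of $f$, mixed ones included. For a random vector $\mathbf X$ with exchangeable components, put
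$$\hat\mu=\frac1n\sum_i X_i,\qquad \hat\sigma^2=\frac1n\sum_i(X_i-\hat\mu)^2,\qquad m_p=\mathbb E|X_1-\hat\mu|^p.$$
Let $\mathbf Z$ be an independent standard Gaussian vector with coordinate average $\bar Z$, and set $Y_i^\circ=\hat\mu+\hat\sigma(Z_i-\bar Z)$. Theorem 1.2 of [4] states that
$$|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y^\circ)|\le 9.5\,m_4^{1/2}L_2(f)\,n^{1/2}+13\,m_3L_3(f)\,n.\tag{1}$$
We know of no later improvement of (1). It is used unchanged by Adamczak, Chafaï and Wolff [1]. The invariance principles on the slice [7, 8] are of a different kind, since they concern low-degree harmonic polynomials of two-valued variables.

The bound (1) falls short of the independent theory in three respects. It needs fourth moments and second derivatives. It compares only with a Gaussian vector, so it cannot exploit the matching of further moments. Finally, it does not give the true size of the error for a given pair of distributions. For i.i.d. components with laws $\nu$ and $\nu'$, Lindeberg's telescoping sum bounds the error by $n\sup_g|\int g\,d\nu-\int g\,d\nu'|$, where $g:\mathbb R\to\mathbb R$ obeys the same derivative bounds as $f$. This is exact, because one may take $f(\mathbf x)=\sum_i g(x_i)$.

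Our main theorem says that such sums remain the worst case under exchangeability. For $L=(L_1,\dots,L_k)\in(0,\infty]^k$ and $\mathbf x,\mathbf y\in\mathbb R^n$, define
$$d_L(\mathbf x,\mathbf y)=\sup\Big\{\Big|\sum_i g(x_i)-\sum_i g(y_i)\Big| : g\in C^k(\mathbb R),\ \|g^{(r)}\|_\infty\le L_r\text{ for }1\le r\le k\Big\}.\tag{2}$$
An infinite $L_r$ imposes no condition, and we use the convention $\infty\cdot0=0$.

**Theorem 1.1.** *For each $k\ge1$ there is a constant $C_k$, depending only on $k$, with the following property. Let $f\in C^k(\mathbb R^n)$ satisfy $L_r(f)\le L_r$ for $1\le r\le k$. Let $\mathbf X,\mathbf Y$ be random vectors on one probability space, each with exchangeable components, such that $f(\mathbf X)$ and $f(\mathbf Y)$ are integrable. Then*
$$|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le C_k\,\mathbb E\,d_L(\mathbf X,\mathbf Y).\tag{3}$$
*If $\mathbf X,\mathbf Y$ are uniformly random permutations of fixed vectors $\mathbf x,\mathbf y$, then the supremum over all such $f$ satisfies*
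$$d_L(\mathbf x,\mathbf y)\le\sup_f|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le C_k\,d_L(\mathbf x,\mathbf y).\tag{4}$$

Thus the order of the error is determined for every pair of vectors and every choice of derivative bounds. A general exchangeable law is a mixture of random permutations, and for mixtures we claim only the upper bound.

Two special cases are worth recording. Let $\nu_{\mathbf x}=n^{-1}\sum_i\delta_{x_i}$, and let $\zeta_k(\nu,\nu')=\sup\{|\int g\,d(\nu-\nu')|:\|g^{(k)}\|_\infty\le1\}$ be Zolotarev's distance [17]. Keeping only the $k$th derivative in (3) gives
$$|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le C_k\,nL_k\,\mathbb E\,\zeta_k(\nu_{\mathbf X},\nu_{\mathbf Y}).\tag{5}$$
Writing $p_r(\mathbf x)=\sum_i x_i^r$ and expanding $g$ at the origin gives
$$|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le C_k\Big(\sum_{r=1}^{k-1}\frac{L_r}{r!}\,\mathbb E|p_r(\mathbf X)-p_r(\mathbf Y)|+\frac{nL_k}{k!}\big(\mathbb E|X_1|^k+\mathbb E|Y_1|^k\big)\Big).\tag{6}$$
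So if $k-1$ empirical moments match, only derivatives of order $k$ matter.

The following examples show the limits of the theorem for $k\ge2$.

*Mixed derivatives are needed, and $C_k\ge(k-1)!$.* Take $n=k$ and $f(\mathbf x)=x_1\cdots x_k$. Let $P$ be monic of degree $k$ with simple real roots $\mathbf x$, and let $\mathbf y$ be the roots of $P-\delta$ for small $\delta>0$. Then $|f(\mathbf x)-f(\mathbf y)|=\delta$ and $L_k(f)=1$, although the pure $k$th derivatives vanish. Along the roots $z_i$ of $P-s$, the derivative of $\sum_i g(z_i)$ in $s$ is the divided difference $\sum_i g'(z_i)/P'(z_i)$. Hence $n\zeta_k(\nu_{\mathbf x},\nu_{\mathbf y})\le\delta/(k-1)!$.

*The theorem fails for components in $\mathbb R^2=\mathbb C$.* Let $\mathbf x$ and $\mathbf y$ list the $n$th roots of $1$ and $-1$. If the derivatives of $g$ of orders $1,\dots,k$ are bounded by $1$, Fourier expansion on the circle gives $\sum_j g(x_j)-\sum_j g(y_j)=O(n^{1-k})$. Now choose a smooth compactly supported $\chi$ with $|\chi|\le1$ and $\chi(z)=z$ for $|z|=1$. The symmetric function $f(\mathbf z)=\operatorname{Re}\prod_j\chi(z_j)$ has derivatives of each order bounded independently of $n$, yet $|f(\mathbf x)-f(\mathbf y)|=2$.

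Theorem 1.1 is proved in Section 2, by a maximum principle in place of a telescoping sum. After symmetrizing $f$, we show that its gradient at any point is also the gradient there of a sum $\sum_i g(x_i)$ with comparable derivative bounds. The difficulty is that $g$ depends on the point. We overcome it by maximizing $f$ minus a suitable distance to $\mathbf y$. A count of sign changes shows that the maximum is attained at $\mathbf y$.

The closest antecedent we know is Brady [3], who uses sign changes and divided differences of the gradient to study higher order Schur convexity. A related fact in fixed dimension is the quasiconvexity of the space of normalized real-rooted polynomials; see [14].

*Gaussian comparison.* For a Gaussian target, a direct argument gives explicit constants. We correct the variance slightly, setting
$$Y_i=\hat\mu+\sqrt{\tfrac n{n-1}}\;\hat\sigma(Z_i-\bar Z).$$

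**Theorem 1.2.** *Let $\mathbf X$ have $n\ge2$ exchangeable components, let $\xi=X_1-\hat\mu$, and let $f\in C^3(\mathbb R^n)$. Whenever the expectations on the left exist,*
$$|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y)|\le n\,\mathbb E\min\{8L_2(f)\xi^2,\ 6L_3(f)|\xi|^3\}.\tag{7}$$
*The same bound holds for $\mathbf Y^\circ$ after adding $m_2L_2(f)$. In particular,*
$$|\mathbb Ef(\mathbf X)-\mathbb Ef(\mathbf Y^\circ)|\le m_2L_2(f)+6\,m_3L_3(f)\,n.\tag{8}$$

This improves both terms of (1), the first by a factor of at least $9.5\sqrt n$. Equality holds in (8) for $f=p_2-p_1^2/2$. The constant $6$ cannot be lowered below $1$. To see this, take $f=p_3-p_1p_2+p_1^3/6$, which has $L_3(f)=1$, let $\mathbf X$ be a random permutation of $(n-1,-1,\dots,-1)$, and let $n\to\infty$.

*An application: Wigner matrices with exchangeable entries.* Let $n=N(N+1)/2$. For $\mathbf x=(x_{ij})_{1\le i\le j\le N}$, let $W(\mathbf x)$ be the symmetric matrix with entries $N^{-1/2}x_{ij}$ for $i\le j$. Its empirical spectral distribution (ESD) puts mass $1/N$ at each eigenvalue. The semicircle law has density $(2\pi)^{-1}\sqrt{4-t^2}$ on $[-2,2]$.

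**Theorem 1.3.** *For each $N$, let $\mathbf X^N=(X^N_{ij})_{i\le j}$ be exchangeable, with empirical mean $\hat\mu_N$ and empirical variance $\hat\sigma_N^2>0$ a.s. Put $\xi_N=(X^N_{11}-\hat\mu_N)/\hat\sigma_N$. The ESD of $\hat\sigma_N^{-1}W(\mathbf X^N)$ converges weakly in probability to the semicircle law if and only if*
$$\mathbb E\big[\xi_N^2\,\mathbf 1\{|\xi_N|>\varepsilon\sqrt N\}\big]\to0\qquad\text{for every }\varepsilon>0.\tag{9}$$

Convergence is proved in [4] when $\mathbb E\xi_N^4=o(N^{2/3})$, and the estimate there also covers $\mathbb E|\xi_N|^3=o(N^{1/2})$. Either condition implies (9). Entries taken from an infinite exchangeable sequence are treated in [11] through de Finetti's theorem. For independent entries, the sufficiency of Lindeberg's condition is due to Pastur [15], and its necessity is stated by Girko [9]; see also Chin [5].

Theorem 1.3 needs only Theorem 1.2 and the easy case $k=1$ of Theorem 1.1. Larger $k$ gives access to fluctuations.

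**Corollary 1.4.** *Let $\mathbf X,\mathbf X'$ be exchangeable in $\mathbb R^{N(N+1)/2}$, with $p_r(\mathbf X)=p_r(\mathbf X')$ a.s. for $1\le r<k$. Let $z\in\mathbb C\setminus\mathbb R$, and let $h:\mathbb C\to\mathbb R$ have bounded continuous derivatives of orders $1,\dots,k$. Then*
$$\big|\mathbb Eh\big(\operatorname{Tr}(W(\mathbf X)-z)^{-1}\big)-\mathbb Eh\big(\operatorname{Tr}(W(\mathbf X')-z)^{-1}\big)\big|\le C_{k,h,z}\,N^{2-k/2}\big(\mathbb E|X_{11}|^k+\mathbb E|X'_{11}|^k\big).$$

The trace here is not normalized, so the case $k=5$ is a four moment theorem for its fluctuations.

## 2. Proof of Theorem 1.1

In this section $C$ denotes constants depending only on $k$. The lower bound in (4) follows by taking $f(\mathbf x)=\sum_i g(x_i)$.

Let $F$ be the average of $f$ over all permutations of the coordinates. Then $F$ is symmetric, $L_r(F)\le L_r$, and $f$ and $F$ have the same expectation under every exchangeable law. It therefore suffices to prove
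$$|F(\mathbf x)-F(\mathbf y)|\le C\,d_L(\mathbf x,\mathbf y)\tag{10}$$
for vectors with nondecreasing coordinates. For $\mathbf z\in\mathbb R^n$ put
$$U_{\mathbf z}(t)=\#\{i:z_i>t\}-\#\{i:y_i>t\},$$
so that
$$\sum_i g(z_i)-\sum_i g(y_i)=\int g'\,U_{\mathbf z}.\tag{11}$$
If $k=1$, then
$$|F(\mathbf x)-F(\mathbf y)|\le L_1\sum_i|x_i-y_i|=L_1\|U_{\mathbf x}\|_1=d_L(\mathbf x,\mathbf y).$$
From now on, $q:=k-1\ge1$.

For a function $\phi$ and a finite nonempty set $S\subset\mathbb R$, write
$$\phi[S]=\sum_{s\in S}\frac{\phi(s)}{\prod_{t\in S\setminus\{s\}}(s-t)}$$
for the divided difference. Given $\mathbf z$, define $\phi_{\mathbf z}$ on the set $\{z_1,\dots,z_n\}$ by $\phi_{\mathbf z}(z_i)=\partial_iF(\mathbf z)$. Since $F$ is symmetric, $\phi_{\mathbf z}$ is well defined and is unchanged when $\mathbf z$ is permuted.

**Lemma 2.1.** *Let $Q=[-a,a]^n$, and let $|h|_s$ be the maximum on $Q$ of the absolute values of the $s$th partial derivatives of $h$. If $\mathbf z\in Q$ and $S\subset\{z_1,\dots,z_n\}$ has $r+1\le k$ elements, then $|\phi_{\mathbf z}[S]|\le2^r|F|_{r+1}$.*

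*Proof.* Let $\tau_j$ interchange coordinates $j$ and $j+1$, and define
$$\Delta_jh(\mathbf z)=\int_0^1(\partial_jh-\partial_{j+1}h)\big(u\mathbf z+(1-u)\tau_j\mathbf z\big)\,du.$$
When $z_j\ne z_{j+1}$, this equals $(h(\mathbf z)-h(\tau_j\mathbf z))/(z_j-z_{j+1})$. Under the integral, each differentiation in $\mathbf z$ becomes a convex combination of partial derivatives. Hence $|\Delta_jh|_s\le2|h|_{s+1}$.

We may assume that $S=\{z_1,\dots,z_{r+1}\}$. Since $\phi_{\tau_j\mathbf z}=\phi_{\mathbf z}$, the recursion for divided differences gives, by induction on $r$,
$$\phi_{\mathbf z}[S]=(\Delta_r\cdots\Delta_1\partial_1F)(\mathbf z).$$
The bound follows. ∎

The next lemma is a version of the extension theorems of Whitney [16] and Favard (see [6]). We need separate control of every derivative, so we include the proof, which follows Whitney's method.

**Lemma 2.2.** *Let $M_0,\dots,M_q$ be positive and log-convex, so that $\ell_r:=M_{r-1}/M_r$ satisfies $\ell_1\ge\dots\ge\ell_q$. Let $\phi$ be a function on a finite nonempty set $\Gamma\subset\mathbb R$, with $|\phi[S]|\le M_{|S|-1}$ whenever $S\subset\Gamma$ and $1\le|S|\le q+1$. Then $\phi$ extends to a smooth $\psi:\mathbb R\to\mathbb R$ with $\|\psi^{(r)}\|_\infty\le CM_r$ for $0\le r\le q$.*

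*Proof.* For $\rho>0$ let $\pi(\rho)=\#\{r:\ell_r>\rho\}$. This function is nonincreasing, equals $q$ for small $\rho$, and vanishes for large $\rho$. The successive ratios of the sequence $M_s\rho^s$ are $\rho/\ell_s$. Hence the sequence decreases until $s=\pi(\rho)$, where it attains its minimum $\omega(\rho)$, and
$$M_s\rho^s\le4^q\omega(\rho)\qquad\text{if }\pi(4\rho)\le s\le\pi(\rho/2).\tag{12}$$

For a dyadic interval $I$, let $\hat I$ be its parent and $3I$ its closed concentric triple. Call $I$ *light* if $|\Gamma\cap3I|\le\pi(|I|)$. If $I$ is light and $3I'\subset3I$, then $I'$ is light. All sufficiently short intervals are light, and no sufficiently long interval containing a given point is light. So the maximal light intervals form a locally finite partition of $\mathbb R$.

Adjacent intervals of this partition have lengths within a factor $2$. Indeed, if $I'$ is adjacent to $I$ and $|I'|\le|I|/4$, then $3\hat I'\subset3I$, contradicting the maximality of $I'$. There is therefore a smooth partition of unity $(\theta_I)$ with $\theta_I$ supported in $\frac32I$ and $|\theta_I^{(r)}|\le C|I|^{-r}$ for $r\le q$. On $I$, only $\theta_I$ and its two neighbors can be nonzero.

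Since $I$ is light and $\hat I$ is not, we can choose $S_I$ with
$$\Gamma\cap3I\subset S_I\subset\Gamma\cap3\hat I,\qquad\pi(2|I|)\le|S_I|\le\pi(|I|).$$
Let $P_S$ be the polynomial of degree less than $|S|$ that agrees with $\phi$ on $S$, with $P_\varnothing=0$. Then $\psi=\sum_I\theta_IP_{S_I}$ extends $\phi$.

Fix $I$ and put $\rho=|I|$. For $v\in\Gamma\setminus S$, Newton's formula reads
$$P_{S\cup\{v\}}(t)-P_S(t)=\phi[S\cup\{v\}]\prod_{u\in S}(t-u).\tag{13}$$
Suppose $|S|=s\le q$ and $S$ lies within distance $C\rho$ of $I$. On $I$, the $r$th derivative of (13) is then bounded by $CM_s\rho^{s-r}$, and it vanishes if $r>s$. Building $S_I$ from the empty set gives, on $I$,
$$|P_{S_I}^{(r)}|\le C\sum_{r\le s<\pi(\rho)}M_s\rho^{s-r}\le CM_r.$$

Let $I'$ be a neighbor of $I$. Pass from the smaller of $S_I,S_{I'}$ to the other by alternately inserting and deleting a point, and finish with insertions. This takes at most $2q$ steps of the form (13). In each step $s$ lies between $|S_I|$ and $|S_{I'}|$, so (12) applies. Hence
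$$|(P_{S_{I'}}-P_{S_I})^{(r)}|\le C\omega(\rho)\rho^{-r}\quad\text{on }I.$$
Finally, on $I$ we have $\psi=P_{S_I}+\sum_{I'}\theta_{I'}(P_{S_{I'}}-P_{S_I})$. Leibniz's rule gives $|\psi^{(r)}|\le CM_r+C\omega(\rho)\rho^{-r}\le CM_r$. ∎

We now set up the distance used in the maximum principle. Given $\ell_1,\dots,\ell_q>0$, let
$$K_r(t)=\ell_r^{-1}e^{-t/\ell_r}\mathbf 1\{t>0\},\qquad K=K_1*\dots*K_q.$$
For bounded measurable $b$, let $T_rb(t)=\int K_r(s-t)b(s)\,ds$, and put $T=T_1\cdots T_q$. Thus $Tb(t)=\int K(s-t)b(s)\,ds$. The following lemma is a variation diminishing argument of the classical kind [10].

**Lemma 2.3.** *Let $\mathbf z\ne\mathbf y$, let $\varepsilon_i=\operatorname{sgn}(z_i-y_i)$, and let $J_i$ be the closed interval with endpoints $y_i,z_i$. Suppose $J_i\cap J_j=\varnothing$ whenever $\varepsilon_i\varepsilon_j=-1$. Put $D=K*U_{\mathbf z}$. If $b$ is bounded and measurable, and $bD>0$ wherever $D\ne0$, then $\varepsilon_i\,Tb(z_i)>0$ for some $i$.*

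*Proof.* Discard the indices with $\varepsilon_i=0$. Away from the endpoints, $U_{\mathbf z}=\sum_i\varepsilon_i\mathbf 1_{J_i}$, with no cancellation. Define
$$u_0=U_{\mathbf z},\quad u_r=K_r*u_{r-1},\qquad w_q=b,\quad w_{r-1}=T_rw_r.$$
Then $u_q=D$ and $w_0=Tb$. For $s<t$ and $1\le r\le q$,
$$e^{t/\ell_r}u_r(t)-e^{s/\ell_r}u_r(s)=\ell_r^{-1}\int_s^te^{v/\ell_r}u_{r-1}(v)\,dv,\tag{14}$$
$$e^{-s/\ell_r}w_{r-1}(s)-e^{-t/\ell_r}w_{r-1}(t)=\ell_r^{-1}\int_s^te^{-v/\ell_r}w_r(v)\,dv.\tag{15}$$
The second identity also holds for $t=\infty$, where its second term is zero.

Let $a$ be the leftmost endpoint of the $J_i$. The endpoints cut $(a,\infty)$ into finitely many open intervals. On each of them $D$ is analytic, because $\prod_r(1+\ell_r\frac d{dt})D=u_0$ is constant there. If $D$ vanishes identically on one of them, then so does every $u_r$, by (14). Let $c$ be the left endpoint of the first interval where this happens, and let $c=\infty$ if there is none. Then:

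- $c>a$, and $D\ne0$ almost everywhere on $(a,c)$;
- each $J_i$ lies in $[a,c]$ or in $(c,\infty)$;
- for $r\ge1$, the continuous function $u_r$ vanishes at $a$, and also at $c$ if $c<\infty$.

Put $\kappa=q$ if $c<\infty$, and $\kappa=0$ otherwise. Group the intervals $J_i\subset[a,c]$, from left to right, into maximal runs of equal sign. Say there are $m$ runs, with alternating signs $\eta_1,\dots,\eta_m$. An *alternation* of a function will mean an increasing sequence in $(a,c)$ along which its values are nonzero and alternate in sign. Every alternation of $u_0$ has length at most $m$, and one of length $m$ begins with the sign $\eta_1$.

Suppose $s_1<\dots<s_p$ is an alternation of $u_r$, where $r\ge1$. Applying (14) on $(a,s_1),\dots,(s_{p-1},s_p)$ gives an alternation of $u_{r-1}$ with the same signs. If $c<\infty$, the interval $(s_p,c)$ lengthens it by one. Thus an alternation of $D$ of length $p\ge1$ yields an alternation of $u_0$ of length $p+\kappa$ with the same first sign. Taking $p=1$ shows that $m>\kappa$.

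Now suppose the lemma is false. Choosing one $z_i$ from each run gives points $t_1<\dots<t_m$ in $[a,c]$ with $\eta_jw_0(t_j)\le0$. By (15), for each $j<m$ we have $\eta_jw_1\le0$ on a subset of $(t_j,t_{j+1})$ of positive measure. If $c=\infty$, the same holds for $j=m$, with $t_{m+1}=\infty$.

Pick a point in each of these sets and repeat with $w_2,\dots,w_q$, avoiding the zeros of $D$ at the last step. We obtain $s_1<\dots<s_{m-\kappa}$ in $(a,c)$ with $\eta_jb(s_j)\le0$ and $D(s_j)\ne0$. By hypothesis, $\eta_jD(s_j)<0$. Hence $u_0$ has an alternation of length $m$ beginning with $-\eta_1$, a contradiction. ∎

**Lemma 2.4.** *Let $\mathbf x,\mathbf y$ have strictly increasing coordinates, and let $B$ be the box $\prod_i[x_i\wedge y_i,\,x_i\vee y_i]$. Let $H\in C^1(\mathbb R^n)$. Suppose that for each $\mathbf z\in B$ there is a measurable $\beta_{\mathbf z}$ with $|\beta_{\mathbf z}|\le1$ and $\partial_iH(\mathbf z)=T\beta_{\mathbf z}(z_i)$ for all $i$. Then*
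$$H(\mathbf x)-H(\mathbf y)\le\|K*U_{\mathbf x}\|_1.$$

*Proof.* Fix $\gamma>1$, and let $\mathbf z$ maximize the continuous function $H(\mathbf z)-\gamma\|K*U_{\mathbf z}\|_1$ on $B$. It suffices to show that $\mathbf z=\mathbf y$, for we can then compare the values at $\mathbf x$ and $\mathbf y$ and let $\gamma\downarrow1$.

Suppose $\mathbf z\ne\mathbf y$, and use the notation of Lemma 2.3. If $i<j$ and $\varepsilon_i\varepsilon_j=-1$, then either
$$z_i<y_i<y_j<z_j\qquad\text{or}\qquad y_i<z_i\le x_i<x_j\le z_j<y_j.$$
So the disjointness hypothesis of that lemma holds.

Let $A=\{i:\varepsilon_i\ne0\}$ and take $\mathbf c\in[0,\infty)^A$. For small $h>0$, replacing $z_i$ by $z_i-hc_i\varepsilon_i$ for each $i\in A$ keeps the point in $B$. It changes $D$ into $D+hV+o(h)$ in $L^1$, where
$$V=-\sum_{i\in A}c_i\varepsilon_iK(\cdot-z_i).$$
Let $\Sigma$ be the set of measurable $\sigma$ with $|\sigma|\le1$ and $\sigma=\operatorname{sgn}D$ on $\{D\ne0\}$. The right derivative of $\|D+hV\|_1$ at $h=0$ is $\max_{\sigma\in\Sigma}\int\sigma V$. Since $\mathbf z$ is a maximizer, for every $\mathbf c\in[0,\infty)^A$ there is thus a $\sigma\in\Sigma$ with
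$$\sum_{i\in A}c_i\,\varepsilon_i\,T(\gamma\sigma-\beta_{\mathbf z})(z_i)\le0.\tag{16}$$

The set $\Sigma$ is convex and weak-\* compact in $L^\infty$. Hence the vectors $\big(\varepsilon_iT(\gamma\sigma-\beta_{\mathbf z})(z_i)\big)_{i\in A}$, for $\sigma\in\Sigma$, form a compact convex set. If this set missed $(-\infty,0]^A$, a separating hyperplane would give a nonnegative $\mathbf c$ violating (16).

So for some $\sigma\in\Sigma$, the function $b=\gamma\sigma-\beta_{\mathbf z}$ satisfies $\varepsilon_iTb(z_i)\le0$ for all $i$. But $bD>0$ wherever $D\ne0$, because $\gamma>1$. This contradicts Lemma 2.3. ∎

*Proof of Theorem 1.1.* Fix a cube $Q=[-a,a]^n$ containing $\mathbf x$ and $\mathbf y$ in its interior. We first find a finite positive log-convex sequence $\lambda_1,\dots,\lambda_k$ such that, in the notation of Lemma 2.1,
$$\lambda_r\le L_r,\qquad|F|_r\le C\lambda_r\qquad(1\le r\le k).\tag{17}$$
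If all $L_r$ are infinite, a large constant sequence works. Otherwise, let $r_0$ and $r_1$ be the first and last indices with $L_r<\infty$. If $i<r<j$ and $L_i,L_j$ are finite, the Landau–Kolmogorov inequality gives
$$L_r(F)\le C\,L_i^{(j-r)/(j-i)}L_j^{(r-i)/(j-i)}.$$
The constant does not depend on $n$, because a given $r$th derivative involves at most $k$ variables and the others can be frozen. So on $[r_0,r_1]$ we may take $\lambda$ to be the greatest log-convex minorant of $L$.

Outside this range, put $\lambda_r=\lambda_{r_0}R^{r_0-r}$ for $r<r_0$, and $\lambda_r=\lambda_{r_1}R^{r-r_1}$ for $r>r_1$. For large $R$ the whole sequence is log-convex, and it satisfies (17) because $Q$ is compact.

Set $M_r=\lambda_{r+1}$ and $\ell_r=M_{r-1}/M_r$, and use these lengths to define $K$ and $T$. By Lemmas 2.1 and 2.2, for each $\mathbf z\in Q$ there is a smooth $\psi$ with
$$\psi(z_i)=\partial_iF(\mathbf z)\ \text{ for all }i,\qquad\|\psi^{(r)}\|_\infty\le CM_r\quad(0\le r\le q).$$
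Let $\beta=\prod_{r=1}^q(1-\ell_r\frac d{dt})\psi$. A product of $r$ of the lengths, with distinct indices, is at most $\ell_1\cdots\ell_r=M_0/M_r$. Hence $|\beta|\le CM_0$. Integration by parts gives $T\beta=\psi$. Applying Lemma 2.4 to $\pm F/(CM_0)$ yields
$$|F(\mathbf x)-F(\mathbf y)|\le CM_0\|K*U_{\mathbf x}\|_1\tag{18}$$
for any two vectors in $Q$ with strictly increasing coordinates. Both sides are continuous in $(\mathbf x,\mathbf y)$, so ties are allowed as well.

It remains to bound the right side by $Cd_L$. Let $b$ be continuous with $|b|\le1$, and choose $g$ with $g'=2^{-q}M_0Tb$. For bounded continuous $u$ we have $\|T_ru\|_\infty\le\|u\|_\infty$ and $(T_ru)'=(T_ru-u)/\ell_r$. Hence $g\in C^k$, and
$$\|g^{(r+1)}\|_\infty\le\frac{2^{r-q}M_0}{\ell_1\cdots\ell_r}\le M_r\le L_{r+1}\qquad(0\le r\le q).$$
By (11) and Fubini's theorem,
$$2^{-q}M_0\int b\,(K*U_{\mathbf x})=\int g'U_{\mathbf x}\le d_L(\mathbf x,\mathbf y).$$
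Taking the supremum over $b$ and using (18) proves (10). ∎

## 3. Proof of Theorem 1.2

We combine Gaussian interpolation with transpositions of coordinates, as in Stein's method of exchangeable pairs. Write $L_r=L_r(f)$. We may assume that $L_2$ or $L_3$ is finite. Then $f$ and its first two derivatives grow at most polynomially, which justifies the differentiations below.

Replace $f$ by its symmetrization $F$, condition on $\mathbf X=\mathbf x$, and translate so that $\sum_ix_i=0$. Then $Y_i=s(Z_i-\bar Z)$, where $s^2=n\hat\sigma^2/(n-1)$. For (7), it suffices to prove
$$|F(\mathbf x)-\mathbb EF(\mathbf Y)|\le\sum_i\min\{8L_2x_i^2,\ 6L_3|x_i|^3\}.\tag{19}$$

Let $\varphi(t)=\mathbb EF(t\mathbf x+\sqrt{1-t^2}\,\mathbf Y)$. Fix $t\in(0,1)$, and put
$$\mathbf v=t\mathbf x,\qquad G(\mathbf u)=\mathbb EF(\mathbf u+\sqrt{1-t^2}\,\mathbf Y),\qquad D_{ij}=\partial_i-\partial_j.$$
The function $G$ is symmetric and inherits the derivative bounds of $F$. We have
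$$\sum_ix_i\partial_i=\frac1n\sum_{i<j}(x_i-x_j)D_{ij},\qquad\sum_{i,j}\operatorname{Cov}(Y_i,Y_j)\,\partial_i\partial_j=\frac{s^2}n\sum_{i<j}D_{ij}^2.$$
With $a_{ij}=D_{ij}^2G(\mathbf v)$, Gaussian integration by parts therefore gives
$$\varphi'(t)=\frac1n\sum_{i<j}\big[(x_i-x_j)D_{ij}G(\mathbf v)-ts^2a_{ij}\big].$$

By symmetry, $D_{ij}G$ vanishes at the point obtained from $\mathbf v$ by replacing $v_i$ and $v_j$ with their average. Hence $D_{ij}G(\mathbf v)=\frac12(v_i-v_j)b_{ij}$, where $b_{ij}$ is the mean of $D_{ij}^2G$ on the segment from that point to $\mathbf v$.

Let $(I,J)$ and $(I',J')$ be independent uniform ordered pairs of distinct indices. Since $\mathbb E(x_I-x_J)^2=2s^2$, we obtain
$$\varphi'(t)=\frac{t(n-1)}4\,\mathbb E\big[(x_I-x_J)^2(b_{IJ}-a_{I'J'})\big].\tag{20}$$

Since $|D_{ij}^3G|\le8L_3$, we have $|b_{ij}-a_{ij}|\le2L_3|v_i-v_j|$. Next, let $i,j,l$ be distinct, and let $\tau$ interchange coordinates $i$ and $l$. Then
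$$\partial_l^2G(\mathbf v)=\partial_i^2G(\tau\mathbf v),\qquad\partial_l\partial_jG(\mathbf v)=\partial_i\partial_jG(\tau\mathbf v),\qquad\|\mathbf v-\tau\mathbf v\|_1=2|v_i-v_l|.$$
It follows that $|a_{ij}-a_{lj}|\le6L_3|v_i-v_l|$. Changing one index at a time, we get
$$|b_{ij}-a_{i'j'}|\le8L_3\big(|v_i|+|v_j|+|v_{i'}|+|v_{j'}|\big).$$
The left side is also at most $8L_2$. So, with $\omega(u)=\min\{L_2,\,tL_3|u|\}$,
$$|b_{IJ}-a_{I'J'}|\le8\big(\omega(x_I)+\omega(x_J)+\omega(x_{I'})+\omega(x_{J'})\big).$$

Both $u^2$ and $\omega(u)$ are nondecreasing in $|u|$, so $\hat\sigma^2\,\mathbb E\omega(x_I)\le\mathbb E[x_I^2\omega(x_I)]$. Also,
$$\mathbb E[(x_I-x_J)^2\mid I]=\frac n{n-1}(x_I^2+\hat\sigma^2).$$
Hence each of the four terms $\omega(\cdot)$, multiplied by $(x_I-x_J)^2$, has expectation at most $\frac{2n}{n-1}\mathbb E[x_I^2\omega(x_I)]$. By (20),
$$|\varphi'(t)|\le16t\sum_ix_i^2\min\{L_2,\,tL_3|x_i|\}.$$
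Integrating over $(0,1)$ proves (19), since $16/3<6$.

Finally, the same integration by parts shows that the derivative of $u\mapsto\mathbb EF(\sqrt u\,(\mathbf Z-\bar Z\mathbf 1))$ is bounded in absolute value by
$$\frac1{2n}\binom n2\,4L_2=(n-1)L_2.$$
As $s^2-\hat\sigma^2=\hat\sigma^2/(n-1)$, passing from $\mathbf Y$ to $\mathbf Y^\circ$ costs at most $\hat\sigma^2L_2$. Since $\mathbb E\hat\sigma^2=m_2$, the theorem follows. ∎

## 4. Proofs of Theorem 1.3 and Corollary 1.4

We use Wigner's theorem for Gaussian entries and three other standard facts, all found in [2].

- A perturbation of rank one changes the distribution function of the ESD by at most $1/N$.
- The ordered eigenvalues of symmetric matrices satisfy the Hoffman–Wielandt inequality $\sum_i(\lambda_i(A)-\lambda_i(B))^2\le\|A-B\|_{\rm HS}^2$.
- Weak convergence to a probability measure on $\mathbb R$ is equivalent to convergence of the Stieltjes transforms at every $z\notin\mathbb R$. The same holds in probability for random measures.

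We also need the following extension to all orders of the derivative estimates in [4].

**Lemma 4.1.** *Let $z\notin\mathbb R$ and $R(\mathbf x)=(W(\mathbf x)-z)^{-1}$. Let $h:\mathbb C\to\mathbb R$ have bounded continuous derivatives of orders $1,\dots,k$. For $1\le r\le k$,*
$$L_r\big(h(\operatorname{Tr}R)\big)\le CN^{-r/2},\qquad L_r\big(h(N^{-1}\operatorname{Tr}R)\big)\le CN^{-1-r/2},$$
*where $C$ depends only on $k,h,z$.*

*Proof.* Each matrix $\partial_\alpha W$ is constant, has rank at most $2$, and has operator norm $N^{-1/2}$. Also $\partial_\alpha R=-R(\partial_\alpha W)R$ and $\|R\|\le|\operatorname{Im}z|^{-1}$. An $r$th partial derivative of $\operatorname{Tr}R$ is therefore a sum of $r!$ traces of matrices of rank at most $2$ and norm at most $|\operatorname{Im}z|^{-r-1}N^{-r/2}$. The chain rule gives both bounds. ∎

Corollary 1.4 follows from (6) and the first bound of the lemma, since $n\le N^2$.

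*Proof of Theorem 1.3.* Let $\tilde X_{ij}=(X^N_{ij}-\hat\mu_N)/\hat\sigma_N$. This vector is exchangeable, with empirical mean $0$ and empirical variance $1$. The matrices $W(\tilde{\mathbf X})$ and $\hat\sigma_N^{-1}W(\mathbf X^N)$ differ by a matrix of rank at most one, so we may work with the former. Since $\mathbb E\xi_N^2=1$, condition (9) is equivalent to
$$\Lambda_N:=\mathbb E\big[\xi_N^2\min\{1,|\xi_N|/\sqrt N\}\big]\to0.$$

*Sufficiency.* Apply Theorem 1.2 to $\tilde{\mathbf X}$ and $f=h(N^{-1}\operatorname{Tr}R)$, where $h$ is smooth with compact support. By Lemma 4.1,
$$|\mathbb Ef(\tilde{\mathbf X})-\mathbb Ef(\mathbf Y)|\le C\Lambda_N\to0.$$
Up to a factor tending to $1$ and a perturbation of rank one, $W(\mathbf Y)$ is a Gaussian Wigner matrix. Its Stieltjes transform at $z$ thus converges in probability to that of the semicircle law. Since $h$ is arbitrary, so does the Stieltjes transform of $W(\tilde{\mathbf X})$.

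*Necessity.* Suppose the ESD of $W(\tilde{\mathbf X})$ converges in probability to the semicircle law. Then its mean converges as well. Given $\tilde{\mathbf X}$, draw the components of $\mathbf X^*$ independently from $\nu_{\tilde{\mathbf X}}$, and write $\mathbb E_0$ for the conditional expectation. The vector $\mathbf X^*$ is exchangeable.

Conditionally, $\#\{\alpha:X^*_\alpha>t\}$ is binomial with mean $\#\{\alpha:\tilde X_\alpha>t\}$. By Chebyshev's inequality its variance is at most $n\min\{1,t^{-2}\}$, and the variance is zero for $|t|>\sqrt n$. Theorem 1.1 with $k=1$, together with (11) and Lemma 4.1, gives
$$N^{-1}\big|\mathbb E\operatorname{Tr}R(\tilde{\mathbf X})-\mathbb E\operatorname{Tr}R(\mathbf X^*)\big|\le CN^{-3/2}\sqrt n\,(1+\log n)\to0.$$
Hence the mean ESD of $W^*=W(\mathbf X^*)$ tends to the semicircle law.

We next truncate the entries. Let $\chi$ be the nearest point map from $\mathbb R$ onto $[-2,2]$. We have $(t-\chi(t))^2\le t^2-\chi(t)^2$ and $N^{-1}\mathbb E\operatorname{Tr}(W^*)^2=1$. The semicircle law has second moment $1$, so
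$$N^{-1}\mathbb E\|W^*-\chi(W^*)\|_{\rm HS}^2\le1-N^{-1}\mathbb E\operatorname{Tr}\chi(W^*)^2\to0.$$
The entries of $\chi(W^*)$ are bounded by $2$, and the entries of $W^*$ all have the same law. Therefore
$$N\,\mathbb E\big[(W^*_{12})^2\,\mathbf 1\{|W^*_{12}|>4\}\big]\to0.$$
Let $V_{ij}$ be $W^*_{ij}\mathbf 1\{|W^*_{ij}|\le4\}$ minus its conditional mean. Then
$$N\,\mathbb E(W^*_{12}-V_{12})^2\to0,\qquad N\,\mathbb EV_{12}^2\to1.\tag{21}$$
By the Hoffman–Wielandt inequality, the mean ESD of $V$ also tends to the semicircle law.

We finish by examining the fourth moment, with the sixth providing uniform integrability, as in [5]. Conditionally, the $V_{ij}$ with $i\le j$ are independent and centered, with $|V_{ij}|\le8$ and $\mathbb E_0V_{ij}^2\le1/N$. A closed walk contributes to $\mathbb E\operatorname{Tr}V^6$ only if it uses each of its $e$ distinct edges at least twice. It then contributes at most $8^6N^{-e}$ and visits at most $e+1$ vertices. Thus $N^{-1}\mathbb E\operatorname{Tr}V^6$ is bounded, and $N^{-1}\mathbb E\operatorname{Tr}V^4$ tends to the fourth moment of the semicircle law, which is $2$.

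Every closed walk of length four contributes a nonnegative amount. Keeping only the walks without loops, and using Jensen's inequality, we find
$$N^{-1}\mathbb E\operatorname{Tr}V^4\ge2(N-1)(N-2)(\mathbb EV_{12}^2)^2+(N-1)\,\mathbb EV_{12}^4.$$
By (21), the first term on the right tends to $2$. Hence $N\mathbb EV_{12}^4\to0$, and then $N\mathbb E|V_{12}|^3\to0$ by the Cauchy–Schwarz inequality.

Finally, $W^*_{12}$ has the law of $\xi_N/\sqrt N$, and $(a+b)^2\min\{1,|a+b|\}\le8|a|^3+8b^2$. So
$$\Lambda_N\le8N\,\mathbb E|V_{12}|^3+8N\,\mathbb E(W^*_{12}-V_{12})^2\to0.\qquad∎$$
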